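\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Short proofs of Chakraborti's bounds on bi-holes and balanced colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti proved two theorems about bipartite graphs with $n$ vertices on each side, where $n$ is large. If the average degree is $D$, then some independent set has $(1-\eps)\frac{\log D}{D}n$ vertices on each side. If the maximum degree is $\Delta$, then the vertices can be partitioned into $(1+\eps)\frac{\Delta}{\log\Delta}$ balanced independent sets. We give short, self-contained proofs of both. The first is a single averaging argument. The second combines an estimate of one expectation with an exchange argument, which completes any almost complete balanced coloring using two extra colors. It needs no local lemma, exponential concentration bound, correlation inequality or matching theorem.
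\end{abstract}

\section{Introduction}

Questions about independence and coloring become nontrivial for bipartite graphs once every independent set is required to meet the two sides equally. This paper simplifies the proofs of the analogues, in that setting, of Tur\'an's theorem and of the Johansson--Molloy theorem.

Let $G=(U\cup V,E)$ be a bipartite graph that is \emph{balanced}, meaning $|U|=|V|$. A \emph{bi-hole} of size $t$ is a pair $(X,Y)$ of $t$-element sets $X\subseteq U$ and $Y\subseteq V$ with no edge between them. Axenovich, Sereni, Snyder and Weber \cite{ASSW} found the order of magnitude of the largest bi-hole guaranteed by a bound on the maximum degree. Chakraborti \cite{C} improved their constant and allowed a bound on the average degree instead.

\begin{theorem}[\cite{C}]\label{thm:hole}
For every $0<\eps<1$ there is $D_0$ with the following property. If $D\ge D_0$ and $n\ge 4D/\eps$, then every bipartite graph with $n$ vertices on each side and average degree $D$ has a bi-hole of size at least $(1-\eps)\frac{\log D}{D}n$.
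\end{theorem}

The proof in \cite{C} deletes the vertices of high degree and then applies two concentration inequalities. Dhawan \cite{D} gave a proof using the Chernoff bound and a reverse Markov inequality. We observe that the classical counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} is already enough, and we claim no novelty for this method. Random subsets of a fixed size are also used in \cite{ASSW}.

The coloring problem is the harder one. A \emph{balanced coloring} of $G$ is a partition of its vertices into bi-holes, and $\chi_B(G)$ is the least number of bi-holes in such a partition. Feige and Kogan \cite{FK} proved that $\chi_B(G)=O(\Delta/\log\Delta)$ when $G$ has maximum degree $\Delta$ and enough vertices. The best known constant is again due to Chakraborti.

\begin{theorem}[\cite{C}]\label{thm:color}
For every $\eps>0$ there is $\Delta_0$ with the following property. If $\Delta\ge\Delta_0$ and $n\ge\Delta^6$, then every bipartite graph $G$ with $n$ vertices on each side and maximum degree at most $\Delta$ satisfies
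\[
\chi_B(G)\le(1+\eps)\frac{\Delta}{\log\Delta}.
\]
\end{theorem}

In \cite{C} both theorems are stated for $n$ sufficiently large in terms of the degree. The explicit thresholds above are the ones that our proofs give.

Chakraborti's proof of Theorem~\ref{thm:color} colors $U$ at random and lets each vertex of $V$ choose a color missing from its neighborhood. We keep this first step. Most of the work in \cite{C} lies in repairing the outcome. There, a leftover graph of small maximum degree is constructed and then colored separately, using a Chernoff bound for dependent variables, the local lemma and Hall's theorem. Dhawan \cite{D} extended the theorem to multipartite hypergraphs and simplified the analysis by means of the inequalities of Harris and Talagrand. For graphs his result requires $n\ge C\Delta^6\log\Delta$. His proof also constructs a leftover graph of small maximum degree and colors it through a perfect matching in its complement.

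Two observations make all of these tools unnecessary.
\begin{itemize}
\item \emph{Only the size of the leftover matters.} Any leftover with at most $n/(4\Delta)$ vertices on each side can be absorbed with two extra colors (Lemma~\ref{lem:exchange}). No control of its degrees, or of individual color classes, is required. It is therefore enough to bound the expected size of the leftover.
\item \emph{Writing colors as pairs creates independence.} Once the first coordinates are revealed, the probability that a vertex sees every color is bounded by a product over independent events (Claim~\ref{cl:list}). This replaces the analysis of the coupon collector's problem.
\end{itemize}
Both have antecedents. In one case of the proof in \cite{C}, a single new color absorbs the uncolored vertices, using simultaneous bounds on all the class sizes. The concluding remarks of \cite{C} also suggest that a stronger coupon collector estimate might remove the need for the local lemma. Alon, Cambie and Kang \cite{ACK} obtain an estimate like Claim~\ref{cl:list} from negative correlation and convexity. The view of a balanced coloring as a set of nonadjacent pairs appears in \cite{FK}.

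\medskip
\noindent\textbf{Organization.} Section~2 contains the exchange lemma, and Section~3 proves Theorem~\ref{thm:hole}. In Section~4 we deduce Theorem~\ref{thm:color} from two claims, which are verified in Section~5. Section~6 collects some remarks.

Logarithms are natural, $[k]=\{1,\dots,k\}$, and $N(S)$ is the set of vertices with a neighbor in $S$. Bi-holes are allowed to be empty.

\section{Preliminaries}

We use the elementary bounds
\begin{equation}\label{eq:exp}
1-x\le e^{-x}\quad(x\in\mathbb{R}),\qquad 1-x\ge e^{-x/(1-x)}\quad(0\le x<1),
\end{equation}
and the following consequence of the Cauchy--Schwarz inequality for a random variable $Z$:
\begin{equation}\label{eq:cs}
\E\,|Z-\E Z|\le\sqrt{\Var Z}.
\end{equation}

The next lemma is the only repair step in our coloring.

\begin{lemma}\label{lem:exchange}
Let $G=(U\cup V,E)$ have $n$ vertices on each side and maximum degree at most $\Delta$, where $\Delta\ge1$. If $q$ disjoint bi-holes cover all but $s\le n/(4\Delta)$ vertices on each side, then $\chi_B(G)\le q+2$.
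\end{lemma}

\begin{proof}
Let $A\subseteq U$ and $B\subseteq V$ be the uncovered sets. Split each bi-hole into pairs with one vertex on each side, which gives $n-s$ disjoint pairs in total. At most $2\Delta s\le n/2$ of them meet $N(A\cup B)$, so at least $n/2-s\ge s$ do not. Choose $s$ of the latter, and let $X\subseteq U$ and $Y\subseteq V$ be the sets of their vertices. Remove these pairs from their bi-holes, which stay balanced, and add the two bi-holes $(A,Y)$ and $(X,B)$.
\end{proof}

\section{Finding a large bi-hole}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Put $t=\lceil(1-\eps)\frac{\log D}{D}n\rceil$. For large $D$ we have $t\le\frac{\log D+1}{D}n\le\eps n/4$. Since also $D\le\eps n/4$, it follows that
\[
\frac{Dt}{n-t-D}\le\frac{(1-\eps)\log D+\eps/4}{1-\eps/2}\le(1-\eps/2)\log D+1 .
\]
Let $X$ be a uniformly random $t$-element subset of $U$, and let $Y=V\setminus N(X)$. Drawing the elements of $X$ one at a time shows that $\PP[v\in Y]\ge f(d(v))$ for every $v\in V$, where $f(x)=\max\{0,1-\frac{x}{n-t}\}^t$. The function $f$ is convex, so Jensen's inequality and \eqref{eq:exp} give
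\[
\E|Y|\ge nf(D)\ge n\exp\Bigl(-\frac{Dt}{n-t-D}\Bigr)\ge\frac{D^{\eps/2}}{eD}\,n\ge2t
\]
for large $D$. Hence $|Y|\ge t$ for some $X$, and this $X$ forms a bi-hole with any $t$ vertices of $Y$.
\end{proof}

\section{Finding a balanced coloring}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
Let
\[
k=\Bigl\lceil\frac{\Delta}{\log^2\Delta}\Bigr\rceil,\qquad r=\lceil(1+\eps/2)\log\Delta\rceil+1,
\]
and take $Q=[k]\times[r]$ as the set of colors. Its size is $q=kr=(1+\eps/2+o(1))\frac{\Delta}{\log\Delta}$. So for large $\Delta$ we have $q+2\le(1+\eps)\frac{\Delta}{\log\Delta}$ and $2q+1\le\Delta/8$.

Give the vertices of $U$ independent, uniformly random colors from $Q$. For $v\in V$, let $L(v)$ be the set of colors that appear on no neighbor of $v$. Each $v\in V$ now independently picks a uniformly random color from $L(v)$, and stays uncolored if $L(v)=\emptyset$. Write $U_c$ and $V_c$ for the sets of vertices of color $c$ on the two sides. We need two facts, which are proved in the next section.

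\begin{claim}\label{cl:list}
$\PP[L(v)=\emptyset]\le\Delta^{-2}$ for every $v\in V$.
\end{claim}

\begin{claim}\label{cl:var}
For every $c\in Q$, both $|U_c|$ and $|V_c|$ have variance at most $\Delta^2n$.
\end{claim}

No edge joins $U_c$ to $V_c$, so $U_c\cup V_c$ contains a bi-hole of size $\min\{|U_c|,|V_c|\}$. These $q$ bi-holes are disjoint, and the number of vertices that they miss on each side is
\[
s=\sum_{c\in Q}\bigl(|U_c|-\min\{|U_c|,|V_c|\}\bigr)\le\sum_{c\in Q}\bigl||U_c|-|V_c|\bigr| .
\]
The distribution of the coloring is invariant under all permutations of $Q$. Therefore $\E|U_c|=n/q$ and $\E|V_c|=\frac1q\sum_{v\in V}\PP[L(v)\ne\emptyset]$. By Claim~\ref{cl:list}, these two means differ by at most $n/(q\Delta^2)$. The triangle inequality, \eqref{eq:cs} and Claim~\ref{cl:var} now yield
\begin{equation}\label{eq:leftover}
\E s\le q\Bigl(\frac{n}{q\Delta^2}+2\Delta\sqrt n\Bigr)\le\frac{(2q+1)n}{\Delta^2}\le\frac{n}{8\Delta},
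\end{equation}
where the second step uses $n\ge\Delta^6$. Some outcome therefore has $s\le n/(4\Delta)$, and Lemma~\ref{lem:exchange} gives $\chi_B(G)\le q+2$.
\end{proof}

\section{Proofs of the two claims}

\begin{proof}[Proof of Claim~\ref{cl:list}]
Condition on the first coordinates of the colors on $U$. Let $d_i$ be the number of neighbors of $v$ with first coordinate $i$, so that $d_1+\dots+d_k\le\Delta$. The $k$ events $(i,1)\in L(v)$ depend on the second coordinates of disjoint sets of vertices. They are thus independent, with probabilities $(1-1/r)^{d_i}$. If $L(v)=\emptyset$, then none of them occurs. By \eqref{eq:exp} and the AM--GM inequality, this has conditional probability
\[
\prod_{i=1}^k\bigl(1-(1-1/r)^{d_i}\bigr)\le\exp\Bigl(-\sum_{i=1}^k(1-1/r)^{d_i}\Bigr)\le\exp\bigl(-k(1-1/r)^{\Delta/k}\bigr).
\]
The right-hand side is at most $\Delta^{-2}$, because for large $\Delta$,
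\begin{equation}\label{eq:param}
k(1-1/r)^{\Delta/k}\ge k\exp\Bigl(-\frac{\log^2\Delta}{r-1}\Bigr)\ge\frac{\Delta^{\eps/(2+\eps)}}{\log^2\Delta}\ge2\log\Delta .
\end{equation}
Averaging over the first coordinates proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:var}]
The variable $|U_c|$ is binomial, so its variance is at most $n$. Whether $v\in V_c$ is determined by the colors of the neighbors of $v$ and by the random choice made at $v$. Hence the events $v\in V_c$ and $v'\in V_c$ are independent unless $v=v'$ or the two vertices have a common neighbor. There are at most $n(1+\Delta(\Delta-1))\le\Delta^2n$ such ordered pairs $(v,v')$, and each contributes a covariance of at most $1$ to $\Var|V_c|$.
\end{proof}

\section{Concluding remarks}

Like the original proofs, ours give randomized algorithms with polynomial expected running time. In Section~3, the bounds $\E|Y|\ge2t$ and $|Y|\le n$ show that one trial succeeds with probability at least $t/n$. In Section~4, one trial succeeds with probability at least $1/2$, by \eqref{eq:leftover} and Markov's inequality. The exchange in Lemma~\ref{lem:exchange} is deterministic.

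The proof of Theorem~\ref{thm:color} also gives a rate of convergence. Inequality \eqref{eq:param} and the two bounds on $q$ still hold for large $\Delta$ when $\eps=10\log\log\Delta/\log\Delta$. Thus, for $n\ge\Delta^6$,
\[
\chi_B(G)\le\frac{\Delta}{\log\Delta}+\frac{10\,\Delta\log\log\Delta}{\log^2\Delta}.
\]

We have not tried to optimize the condition $n\ge\Delta^6$. The bound of Feige and Kogan \cite{FK} has a larger constant but applies when $n$ is linear in $\Delta$, and it is natural to ask whether Theorem~\ref{thm:color} holds for $n\ge C(\eps)\Delta$. Finally, random bipartite graphs show that neither theorem can be improved by a factor larger than $2+o(1)$; see \cite[Section~6]{C}. Our arguments do not narrow this gap.

\end{document}
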